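# Integrable vector PDEs with symplectic invariance

Claude

*Autonomous unpublished manuscript*

### — a classification in all orders —

**Abstract.** We classify the $Sp(m)$-invariant evolution equations for one vector $u\in\mathbb C^{2m}$ that have a constant leading coefficient, are regular at $u=0$, and admit an invariant higher symmetry. The order and $m$ are arbitrary, and neither polynomiality nor homogeneity is assumed. Up to scaling, there are exactly seven nonlinear hierarchies for $m\ge2$ and eight for $m=1$, all starting at third order. Three of them are known: those of the two systems of coupled derivative mKdV equations and of a potential form. The others appear to be new. As a consequence, we prove that a proper mixture of the two derivative mKdV systems has no higher symmetry, which answers a question of Tsuchida.

**Keywords:** $Sp(m)$-invariant systems, coupled derivative mKdV equations, higher symmetries, Miura maps, classical Yang–Baxter equation

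**Contents.** 1 Introduction · 2 Formal multi-wave solutions · 3 Integrable systems · 4 Completeness of the list · 5 Concluding remarks

## 1 Introduction

Beginning with the Manakov model [1], many soliton equations have been extended to vector unknowns in a way that respects a classical group. For the unitary and orthogonal groups, long lists of such systems of low order are available [2, 3]. Much less is known for the symplectic group. Let $V=\mathbb C^{2m}$ carry a nondegenerate antisymmetric form $\langle\cdot,\cdot\rangle$, and let $Sp(m)$ be the group preserving it. For $u(x,t)\in V$ we write
$$D=\partial_x,\qquad w=\langle u_x,u\rangle,\qquad z=\langle u_{xx},u_x\rangle .$$
The coupled derivative mKdV equations of Chen–Lee–Liu type,
$$u_t=u_{xxx}+3wu_x,\tag{1.1}$$
were studied by Loris and Willox [4] for $m=1$ and by Iwao and Hirota [5] for all $m$. Tsuchida [6] derived (1.1) from a matrix derivative NLS hierarchy. In the same way he found a system of Kaup–Newell type,
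$$u_t=u_{xxx}+3(wu)_x,\tag{1.2}$$
whose potential form is $u_t=u_{xxx}+3zu_x$. (Our $t$ has the opposite sign to his.) He also considered the mixture
$$u_t=u_{xxx}+a\,wu_x+b\,(wu)_x.\tag{1.3}$$
His computer search, with $m=1$ and bounded order, found no integrable case with $ab\neq0$, and he left the proof as an open problem.

Later, Anco and Asadi [7] obtained quaternionic mKdV systems with compact symplectic symmetry. These involve Hermitian products and lie outside the class studied here. Classifications valid in all orders exist for scalar homogeneous equations [8, 9], and were recently extended in part to two-component polynomial systems of positive weight [10]. We know of no classification of $Sp(m)$-invariant systems, even at third order.

The aim of this paper is to give one. By a *field* we mean a $V$-valued formal power series in the components of finitely many of $u,Du,D^2u,\dots$. This includes polynomials and functions analytic at the origin. A field is *invariant* if it commutes with the action of $Sp(m)$; it then contains only terms of odd degree. We consider all systems
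$$u_t=F=P(D)u+f(u,Du,\dots,D^{n-1}u),\qquad n=\deg P\ge2,\tag{1.4}$$
where $P$ is a polynomial with constant coefficients and $f$ is an invariant field without linear terms. A field $G$ is a *symmetry* if $[F,G]:=F'G-G'F=0$, where the prime denotes the Fréchet derivative.

The answer consists of the following systems, with arbitrary constants $\varepsilon$ and $\gamma$:
$$u_t=u_{xxx}-3\frac{y_x}{y}u_{xx}+3\Bigl(\frac{\varepsilon z+y_x^2}{y^2}+\gamma w\Bigr)u_x,\qquad y=\frac{1+\sqrt{1-4\varepsilon w}}{2},\tag{I}$$
$$u_t=u_{xxx}+3\varepsilon zu_x+3\gamma(1-\varepsilon w)\bigl[(1-\varepsilon w)wu_x+w_xu\bigr],\tag{II}$$
$$u_t=u_{xxx}+3\varepsilon(wu_{xx}+w_xu_x+zu)+3\varepsilon^2w(wu_x-w_xu),\tag{III}$$
and, **for $m=1$ only**,
$$u_t=u_{xxx}+3\varepsilon zu_x+\tfrac34\gamma w\bigl[(4-3\varepsilon w+\varepsilon^2w^2)u_x-\varepsilon w_xu\bigr].\tag{IV}$$

> **Theorem.** Let $m\ge1$.
>
> **(a)** Each of these systems has, for every odd $j$, a unique invariant symmetry $F_j$ with linear part $D^ju$. Its nonlinear terms have order less than $j$ and converge near the origin. The $F_j$ commute with one another.
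>
> **(b)** A nonlinear system (1.4) has an invariant symmetry outside the span of $u_x$ and $F$ if and only if $F$ is a linear combination of the $F_j$ of one of these hierarchies.
>
> **(c)** If $ab\ne0$, every symmetry of (1.3), invariant or not, is a linear combination of $u_x$, $u_t$ and the fields $Zu$ with $Z\in\mathfrak{sp}(m)$.

By scaling $u$, $x$ and $t$, each nonzero parameter can be set equal to 1. Thus (I) and (II) give three hierarchies each and (III) gives one. System (IV) gives one more, since for $\varepsilon\gamma=0$ it is a case of (I) or (II). The known systems are (I) with $\varepsilon=0$ and (II) with $\varepsilon\gamma=0$.

The proof uses a perturbation series of the kind studied by Rosales [11], whose poles control the symmetries. This combines the symbolic method of Sanders and Wang [8] with the criterion of Zakharov and Schulman [12] that amplitudes must vanish on resonant manifolds. Systems (I) and (II) are modified equations in the sense of Miura [13]. In particular, (II) is the kind of system produced by Tsuchida's method of inverse Miura maps [14]. System (III) is an analogue of the Ibragimov–Shabat equation [15] and of its orthogonal version [2].

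Section 2 sets up the series. Section 3 treats the four systems in turn and proves (a). Section 4 proves (b) and (c), and section 5 contains concluding remarks.

## 2 Formal multi-wave solutions

In this section we translate the existence of symmetries into a condition on the poles of a formal solution.

### 2.1 Amplitudes

Let $\xi_1,\xi_2,\dots$ be indeterminates and let $v_1,v_2,\ldots\in V$. Let $e_1,e_2,\dots$ be commuting symbols with
$$e_i^2=0,\qquad \partial_xe_i=\xi_ie_i,\qquad \partial_te_i=P(\xi_i)e_i .$$
For a field $g$, the coefficient $\hat g_d$ of $e_1\cdots e_d$ in $g(\sum v_ie_i)$ is the *symbol* of its part of degree $d$. It is polynomial in the $\xi_i$, multilinear in the $v_i$, and symmetric in the pairs $(\xi_i,v_i)$. Every such expression is the symbol of exactly one differential polynomial, whose order is the degree of the symbol in $\xi_1$.

Put $e_I=\prod_{i\in I}e_i$. System (1.4) has exactly one formal solution of the form
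$$\mathbf u=\sum_{I\neq\emptyset}T_{|I|}(\xi_I;v_I)\,e_I,\qquad T_1(\xi;v)=v.$$
Indeed, let $[g]_d$ denote the coefficient of $e_1\cdots e_d$ in $g(\mathbf u)$. Then (1.4) becomes the recursion
$$-\Delta_P\,T_d=[f]_d\quad(d\ge2),\qquad \Delta_P:=P(\xi_1+\dots+\xi_d)-\sum_{i=1}^dP(\xi_i),\tag{2.1}$$
where $[f]_d$ is $\hat f_d$ plus a polynomial in the $\xi_i$ and the lower amplitudes. The *amplitudes* $T_d$ are rational in the $\xi_i$, multilinear and equivariant in the $v_i$, and zero for even $d$. We use three facts.

(i) *For $d\ge4$, $\Delta_P$ is irreducible of degree $n$.* It suffices to consider its top form, that is, $P=\xi^n$. At a singular point of the projective hypersurface $\Delta_P=0$, every $\xi_i^{n-1}$ equals $(\sum_j\xi_j)^{n-1}$, so there are finitely many such points. A factorization would give a singular set of dimension at least $d-3\geq1$.

(ii) *$T_d$ has degree at most $0$ in each $\xi_i$.* By induction, $[f]_d$ has degree at most $n-1$ in $\xi_i$, while $\Delta_P$ has degree exactly $n-1$.

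(iii) *An invariant symbol with $d\ge3$ that is independent of the $\xi_i$ vanishes.* By the first fundamental theorem of invariant theory [16], invariant fields are built from the vectors $D^ju$ and their brackets. A field of order zero can involve only the bracket $\langle u,u\rangle=0$.

Let $\mathcal R$ be the ring of rational functions of the $\xi_i$ whose denominators are products of polynomials of degree one. We call (1.4) *tame* if all its amplitudes have coefficients in $\mathcal R$.

**(A)** *Two tame systems (1.4) with the same $P$ and the same $T_3$ coincide.*

Their cubic terms agree by (2.1). Suppose that they first differ in degree $d\ge5$. The difference of their amplitudes $T_d$ lies in $\mathcal R$, and its product with $\Delta_P$ is a polynomial. By (i) this difference is a polynomial, by (ii) it is independent of the $\xi_i$, and by (iii) it vanishes. Then (2.1) shows that the terms of degree $d$ agree, a contradiction.

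### 2.2 Construction of symmetries

Let $G=Q(D)u+g$ be an invariant field, where $g$ has no linear terms. Set $\partial_\tau e_i=Q(\xi_i)e_i$ and $R=\mathbf u_\tau-G(\mathbf u)$. Then $R$ has no linear terms, its coefficient of $e_1\cdots e_d$ is $R_d=-\Delta_QT_d-[g]_d$, and
$$R_t-F'R=[F,G](\mathbf u).$$
Consequently, if $R_j=0$ for all $j<d$, then $[F,G]$ has no terms of degree below $d$, and
$$\widehat{[F,G]}_d=-\Delta_PR_d .\tag{2.2}$$
Induction on $d$ gives the following criterion.

**(B)** *$G$ is a symmetry if and only if $-\Delta_QT_d=[g]_d$ for all $d\ge2$. In particular, an invariant symmetry is determined by $Q$.*

For $d=3$ and $P=\xi^3$ we have $\Delta_P=3\Pi$, where
$$\Pi=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3).$$
Moreover, $\Pi$ divides $\Delta_Q$ for every odd polynomial $Q$.

**(C)** *A tame system with $P=\xi^3$ has an invariant symmetry for every odd polynomial $Q$. Its nonlinear terms have order less than $\deg Q$, and these symmetries commute.*

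Define $\hat g_d$ recursively by the equations in (B). The symbol $\hat g_3=\hat f_3\Delta_Q/(3\Pi)$ is a polynomial. Let $d\ge5$ and assume that the lower symbols are polynomials. Tameness gives $\hat g_d\in\mathcal R$. Apply (2.2) to $G$ truncated below degree $d$, for which $R_d=\hat g_d$. It shows that $\Delta_P\hat g_d$ is a polynomial, so $\hat g_d$ is a polynomial by (i).

By (ii) and induction, $\hat g_d$ has degree less than $\deg Q$ in each $\xi_i$. Hence $G$ is a field, and it is a symmetry by (B). For $\deg Q\ge3$, the system $u_\tau=G$ is again of the form (1.4) and has the same amplitudes $T_d$. Applying (B) to that system shows that all the symmetries commute.

### 2.3 Convergence

We now show that the symmetries in (C) converge whenever $f$ does.

First let $Z$ be a formal series in finitely many jet variables that satisfies $DZ=LZ+K$, with $L$ and $K$ convergent. Let $\partial_j$ denote differentiation with respect to a fixed component of $D^ju$, so that $\partial_jD=D\partial_j+\partial_{j-1}$. Descending induction on $j$ gives $\partial_jZ=L_jZ+K_j$ with convergent $L_j$ and $K_j$. Along the rays through the origin, $Z$ therefore solves a linear ODE that is analytic in the parameter and in the direction. Hence $Z$ converges.

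Now write $G'=\sum G_jD^j$ and $F'=D^3+\Phi D^2+\cdots$. Linearizing $[F,G]=0$ gives $\partial_tG'-[F',G']=\partial_\tau F'$, where the right-hand side has order at most 2. For $j\ge1$, the coefficient of $D^{j+2}$ expresses $3DG_j+[\Phi,G_j]$ in terms of $F$ and the $G_i$ with $i>j$. So all $G_j=\partial G/\partial(D^ju)$ with $j\ge1$ converge. Since $G(u,0,0,\dots)$ is linear by (iii), $G$ converges.

## 3 Integrable systems

In this section we show that (I)–(IV) are tame. By section 2, this proves part (a). Scaling $u$ preserves tameness, so we set $\varepsilon=1$ and $\gamma=\kappa^2$. The case $\varepsilon=0$ gives only the linear equation and rescalings of (1.1) and (1.2), which are covered in subsection 3.3.

We use two identities. If $u_t=u_{xxx}+h_2u_{xx}+h_1u_x+h_0u$ with scalar $h_i$, then $w_t=D\langle u_t,u\rangle+2\langle u_x,u_t\rangle$ gives
$$w_t=D(w_{xx}-3z+h_2w_x+h_1w)-2h_2z+2h_0w.\tag{3.1}$$
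For any scalars $y$, $W$ and any vector $\chi$, direct expansion gives
$$y\,(\chi_{xxx}+3W\chi_x-3\gamma yy_x\chi)+\chi\,D(y_{xx}+3Wy+\gamma y^3)=D\bigl[(y\chi)_{xx}+3Wy\chi-3y_x\chi_x\bigr].\tag{3.2}$$

### 3.1 System of Chen–Lee–Liu type

In (I) we have $w=y-y^2$. Put $\chi=u_x/y$ and $W=z/y^2+\gamma w$. Then (I) reads
$$u_t=(y\chi)_{xx}+3Wy\chi-3y_x\chi_x .$$
Substituting $z=y^2(W-\gamma w)$ in (3.1), we obtain
$$w_t=D\bigl[(1-2y)(y_{xx}+3Wy)+y_x^2+3\gamma y^2w\bigr]+6yy_x(W-\gamma w).$$
Since $w_t=(1-2y)y_t$, this simplifies to
$$y_t=D(y_{xx}+3Wy+\gamma y^3).\tag{3.3}$$
From $(y\chi)_t=Du_t$ and (3.2) it follows that $\chi_t=\chi_{xxx}+3W\chi_x-3\gamma yy_x\chi$. Therefore
$$U^\pm=\frac{u_x}{y}\pm\kappa u\tag{3.4}$$
satisfies $U^\pm_t=U^\pm_{xxx}+3(W\mp\kappa y_x)U^\pm_x$. On the other hand,
$$\langle U^\pm_x,U^\pm\rangle=W\pm\kappa D(w/y)=W\mp\kappa y_x .$$
Thus both maps (3.4) send (I) to (1.1).

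### 3.2 System of Kaup–Newell type

Now put $y=1-w$ and $W=z+\gamma y^2w$. Then (II) reads
$$u_t=u_{xxx}+3Wu_x-3\gamma yy_xu .$$
Formula (3.1) gives $y_t=D(y_{xx}+3Wy-3\gamma y^2w)+6\gamma yy_xw$, which is again (3.3). By (3.2),
$$(yu)_t=D\bigl[(yu)_{xx}+3Wyu-3y_xu_x\bigr].$$
Therefore
$$U^\pm=u_x\pm\kappa(1-w)u\tag{3.5}$$
satisfies $U^\pm_t=D\bigl[U^\pm_{xx}+3(W\mp\kappa y_x)U^\pm\bigr]$. Moreover,
$$\langle U_x^\pm,U^\pm\rangle=W\pm\kappa(yw_x-y_xw)=W\mp\kappa y_x .$$
Thus both maps (3.5) send (II) to (1.2).

### 3.3 Tameness from a pair of Miura maps

Let $T_d$ be the amplitudes of (I) or (II), and $T^0_d$ those of (1.1) or (1.2), respectively. Let $\sigma_j$ be the elementary symmetric functions of $\xi_1,\dots,\xi_d$. The maps $U^\pm$ have linear parts $(D\pm\kappa)u$. By uniqueness, $U^\pm(\mathbf u)$ is the multi-wave solution of the target system with $v_i$ replaced by $(\xi_i\pm\kappa)v_i$.

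Both $T_3$ and $T_3^0$ lie in $\mathcal R$. Let $d\ge5$ and assume that all lower amplitudes do too. Then
$$\prod_{i}(\xi_i\pm\kappa)\,T^0_d-(\sigma_1\pm\kappa)\,T_d\in\mathcal R .\tag{3.6}$$
Take $\kappa\neq0$ and eliminate $T_d$. We obtain $JT_d^0\in\mathcal R$, where
$$J=(\sigma_1-\kappa)\prod_i(\xi_i+\kappa)-(\sigma_1+\kappa)\prod_i(\xi_i-\kappa)=2\kappa(\sigma_1\sigma_{d-1}-\sigma_d)+\text{lower degrees}.$$
By (2.1), we also have $\Delta_PT^0_d\in\mathcal R$, where $\Delta_P=3(\sigma_1\sigma_2-\sigma_3)$. This irreducible form does not divide $J$: at the $d$-th roots of unity it vanishes, whereas the top form of $J$ does not. Hence $T^0_d\in\mathcal R$, and (3.6) gives $T_d\in\mathcal R$.

This proves that (1.1) and (1.2) are tame, and that (I) and (II) are tame for $\kappa\ne0$. For $\kappa=0$, their tameness now follows from (3.6) by induction.

### 3.4 Linearizable system

For (III), formula (3.1) is a conservation law. We can therefore introduce $\phi$ by
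$$\phi_x=w,\qquad \phi_t=w_{xx}-3z+6ww_x+w^3 .$$
For $U=e^{\phi}u$ we have
$$e^{-\phi}U_{xxx}=u_{xxx}+3wu_{xx}+3(w_x+w^2)u_x+(w_{xx}+3ww_x+w^3)u=u_t+\phi_tu,$$
so that $U_t=U_{xxx}$.

On the multi-wave solution, $\phi$ is obtained by dividing the coefficient of $e_I$ in $w$ by $\sum_{i\in I}\xi_i$. By uniqueness, $e^\phi\mathbf u=\sum v_ie_i$. The relation $\mathbf u=e^{-\phi}\sum v_ie_i$ shows inductively that (III) is tame.

### 3.5 Exceptional two-component system

For $v',v''\in V$, define $v'\vee v''\in\mathfrak{sp}(m)$ by
$$(v'\vee v'')v=\langle v,v''\rangle v'+\langle v,v'\rangle v''.$$
For $S\in\mathfrak{sp}(m)$ one has $[S,v'\vee v'']=Sv'\vee v''+v'\vee Sv''$. For $m=1$, any three vectors are linearly dependent, and consequently
$$\Theta:=wu_{xx}-w_xu_x+zu=0 .\tag{3.7}$$

Let $u$ solve (II), with $y$ and $W$ as in subsection 3.2. Put
$$N=\tfrac12u\vee u,\qquad H=\tfrac12u_x\vee u_x,\qquad \varphi=1-\tfrac34w,\qquad \psi=\varphi w(1+3y^2),$$
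and define
$$X=\gamma\varphi N,\qquad Y=\gamma\bigl[\varphi N_{xx}-\varphi_xN_x+\varphi_{xx}N-(1+2\varphi)H+\tfrac94yzN\bigr]+\gamma^2\psi N .$$
From (II), (3.1) and the commutator rule we find
$$N_t=N_{xxx}-3H_x+3WN_x+6\gamma yw_xN,\qquad \varphi_t=\varphi_{xxx}+\tfrac94(yz)_x-9\gamma y^2ww_x,$$
$$[N,N_x]=2wN,\qquad [N,H]=wN_x,\qquad [N,N_{xx}]=2w_xN+2wN_x .$$
The last three relations give $[X,Y]=\gamma^2\varphi(2w_xN-wN_x)$. Hence
$$X_t-Y_x-[X,Y]=\tfrac34\gamma\,(wH_x-2w_xH+zN_x)+\gamma^2\Bigl(6\varphi y-2\varphi-9y^2w-\frac{d\psi}{dw}\Bigr)w_xN .$$
The last bracket vanishes, because $\psi=4w-9w^2+\frac{15}2w^3-\frac94w^4$. The first bracket equals $u_x\vee\Theta$, which vanishes for $m=1$.

For $m=1$, the equations $\Gamma_x=\Gamma X$ and $\Gamma_t=\Gamma Y$ are thus compatible, and we can take $\Gamma\in SL(2)=Sp(1)$. Put $U=\Gamma u$. Since $Nu=0$, $Nu_x=wu$, $Nu_{xx}=w_xu$ and $Yu=\gamma(wu_x-w_xu)$, we have
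$$U_x=\Gamma u_x,\qquad U_{xx}=\Gamma(u_{xx}+\gamma\varphi wu),\qquad U_{xxx}=\Gamma\bigl(u_{xxx}+\gamma(\varphi wu)_x+\gamma\varphi w_xu\bigr),$$
$$U_t=\Gamma\bigl(u_t+\gamma(wu_x-w_xu)\bigr).$$
In particular, $\langle U_x,U\rangle=w$ and $\langle U_{xx},U_x\rangle=z-\gamma\varphi w^2$. Subtracting $U_{xxx}$ from $U_t$, we obtain
$$U_t=U_{xxx}+3\langle U_{xx},U_x\rangle U_x+\tfrac34\gamma w\bigl[(4-3w+w^2)U_x-w_xU\bigr],$$
which is (IV).

On the multi-wave solution of (II), define $\Gamma=1+\sum\Gamma_Ie_I$ recursively by $\Gamma_x=\Gamma X$. Each step divides by $\sum_{i\in I}\xi_i$, so $\Gamma_I\in\mathcal R$. Also $\det\Gamma=1$, since $X$ is traceless. The series $\Lambda=\Gamma_t-\Gamma Y$ has no constant term and satisfies $\Lambda_x=\Lambda X$, so it vanishes. Hence $\Gamma\mathbf u$ is the multi-wave solution of (IV), and (IV) is tame.

## 4 Completeness of the list

In this section we prove (b) and (c). The "if" part of (b) follows from (a). Suppose, then, that the nonlinear system (1.4) has an invariant symmetry $G=Q(D)u+g$ outside the span of $u_x$ and $F$. After subtracting multiples of $F$ and $u_x$, we may assume that $\ell=\deg Q\notin\{1,n\}$. Note that $Q\neq0$ by (B).

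### 4.1 Reduction to the cubic terms

We need the following theorem of Beukers (see [8] or [9, section 3.2]). *For $d=3$ and distinct $n,\ell\ge2$, the greatest common divisor of $\Delta_{\xi^n}$ and $\Delta_{\xi^\ell}$ is $\Pi$ if $n$ and $\ell$ are both odd, and 1 otherwise.*

Let $E$ be the greatest common divisor of $\Delta_P$ and $\Delta_Q$ for $d=3$. We claim that either $E=1$, or $P$ and $Q$ are odd polynomials and $E=\Pi$.

Suppose $E$ is not constant. Then $\ell\ge2$, and the top form of $E$ divides those of $\Delta_P$ and $\Delta_Q$. Hence $n$ and $\ell$ are odd. Since $E$ is symmetric up to a constant factor, its top form may be taken to be $\Pi$.

Put $\eta=\xi_2+\xi_3$. The leading coefficient of $E$ in $\xi_1$ divides that of $\Delta_P$, which is a constant multiple of $\eta$. So $E=\eta\xi_1^2+E_1\xi_1+E_2$, where $E_1$ and $E_2$ depend on $\xi_2$ and $\eta$ only.

If $\eta$ does not divide $E$, fix a generic $\xi_2$ and let $\xi_1\to\infty$. Then $E$ has a root $\eta\to0$ with $|\eta|\ge\mathrm{const}\,|\xi_1|^{-2}$. Along this root, $P(\xi_1+\eta)-P(\xi_1)=P(\xi_2)+P(\xi_3)$ stays bounded, which forces $n\le3$. Likewise $\ell\le3$, contradicting $n\ne\ell$. So $\eta$ divides $E$, and $E=\Pi$ by symmetry. Setting $\eta=0$ in $\Delta_P$ and $\Delta_Q$ shows that $P$ and $Q$ are odd, as claimed.

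By (2.1) and (B), $ET_3$ is a polynomial. For $d\ge5$, the polynomials $\Delta_P$ and $\Delta_Q$ are coprime by (i). So (2.1) and (B) show inductively that $F$ is tame.

If $E=1$, then $T_3=0$ by (ii) and (iii), and $F$ is linear by (A). Hence $P$ and $Q$ are odd, and
$$T_3=-\hat A/\Pi,\qquad \hat f_3=\hat A\,\Delta_P/\Pi,\qquad \hat g_3=\hat A\,\Delta_Q/\Pi,$$
where $A$ is an invariant cubic field. By (ii), $A$ has order at most 2. Since $\langle u_{xx},u\rangle=w_x$, it has the form
$$A=\sum_{j=0}^2(a_jw+b_jw_x+c_jz)D^ju .\tag{4.1}$$

It now suffices to show that $3A$ is the cubic part of one of (I)–(IV). Indeed, the combination of the corresponding $F_j$ with linear part $P(D)u$ is then tame and has the same $T_3$ as $F$. It therefore equals $F$ by (A).

### 4.2 A Yang–Baxter condition

Define $M_p(k)\in\operatorname{End}V$ by
$$(k^2-p^2)\,M_p(k)v=\hat A(p,-p,k;v_1,v_2,v).$$
Define $M_q(k)$ in the same way, with $(q,v_3,v_4)$ in place of $(p,v_1,v_2)$. Let $\delta_p$ and $\delta_q$ be the derivations acting by
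$$\delta_p(v_3,v_4,v_5)=\bigl(M_p(q)v_3,\;M_p(-q)v_4,\;M_p(k)v_5\bigr),$$
$$\delta_q(v_1,v_2,v_5)=\bigl(M_q(p)v_1,\;M_q(-p)v_2,\;M_q(k)v_5\bigr).$$

For $d=5$, (2.1) and (B) give $\Delta_Q[f]_5=\Delta_P[g]_5$. We expand this identity at
$$(\xi_1,\dots,\xi_5)=(p,\,-p+\eta_1,\,q,\,-q+\eta_2,\,k),$$
where $p,q,k$ are generic and $\eta_1,\eta_2$ are small quantities of the same order. Write $P_p=P'(k)-P'(p)$, and define $P_q$, $Q_p$, $Q_q$ similarly. Then
$$\Delta_P=\eta_1P_p+\eta_2P_q+O(\eta^2),\qquad \hat f_3(q,-q,k;v_3,v_4,v_5)=P_q\,M_q(k)v_5 .$$

The expression $[f]_5$ consists of $\hat f_5$ and ten terms in which one argument of $\hat f_3$ is an amplitude $T_3$. The only singular amplitudes are those with indices $\{1,2,j\}$ and $\{3,4,j\}$. Their leading terms are $-\delta_pv_j/\eta_1$ and $-\delta_qv_j/\eta_2$, respectively. Thus
$$[f]_5=-\frac{P_q}{\eta_1}\,\delta_p\bigl(M_q(k)v_5\bigr)-\frac{P_p}{\eta_2}\,\delta_q\bigl(M_p(k)v_5\bigr)+O(1),$$
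and the same holds for $[g]_5$ with $Q$ in place of $P$.

At order zero, the identity says that $Q_pP_q-P_pQ_q$ annihilates the difference of the two $\delta$-terms. This factor is nonzero because $1,P',Q'$ are linearly independent. We obtain a condition of classical Yang–Baxter type, which no longer involves the orders $n$ and $\ell$:
$$\delta_p\bigl(M_q(k)v_5\bigr)=\delta_q\bigl(M_p(k)v_5\bigr).\tag{4.2}$$

To make it explicit, put $\mathsf a(\xi)=\sum a_j\xi^j$, and define $\mathsf b$ and $\mathsf c$ likewise. The symbol of (4.1) is
$$\hat A=\sum_{\rm cyclic}(\xi_1-\xi_2)\bigl[\mathsf a(\xi_3)+(\xi_1+\xi_2)\mathsf b(\xi_3)+\xi_1\xi_2\,\mathsf c(\xi_3)\bigr]\langle v_1,v_2\rangle v_3 .$$
Hence
$$M_p(k)v=\alpha(k,p)\langle v_1,v_2\rangle v+\beta(k,p)\langle v,v_2\rangle v_1+\beta(k,-p)\langle v,v_1\rangle v_2,\tag{4.3}$$
where
$$\alpha(k,p)=2p\,\frac{\mathsf a(k)-p^2\mathsf c(k)}{k^2-p^2},\qquad \beta(k,p)=\mathsf b(p)-p\,\mathsf c(p)+\frac{\mathsf a(p)-p^2\mathsf c(p)}{k-p}.$$

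### 4.3 Solutions in a symplectic plane

We first take all the $v_i$ in one symplectic plane, which is possible for every $m$. Put
$$\omega_p=\langle v_1,v_2\rangle,\qquad S_p=v_1\vee v_2,\qquad \omega_q=\langle v_3,v_4\rangle,\qquad S_q=v_3\vee v_4 .$$
In the plane, $\langle v,v_2\rangle v_1-\langle v,v_1\rangle v_2=\omega_pv$. So (4.3) becomes $M_p(k)=\nu(k,p)\,\omega_p+\mu(k,p)S_p$, where
$$(k^2-p^2)\mu=k^2r(p)+k\bigl[a_0+(a_2-c_0)p^2-c_2p^4\bigr]+p^2s(p),$$
$$(k^2-p^2)\nu=p\bigl[3a_0+3a_1k+(2a_2+b_1-c_0)k^2+(a_2-b_1-2c_0)p^2-3c_1kp^2-3c_2k^2p^2\bigr],$$
and
$$r(p)=b_0+(b_2-c_1)p^2,\qquad s(p)=a_1-b_0-b_2p^2 .$$

Let the superscripts $+$ and $-$ denote the even and odd parts in the first argument. In the plane, $Sv_3\vee v_4-v_3\vee Sv_4=2\omega_qS$ for every traceless $S$. Therefore
$$\delta_pS_q=2\nu^+(q,p)\,\omega_pS_q+\mu^+(q,p)[S_p,S_q]+2\mu^-(q,p)\,\omega_qS_p .$$
The traceless part of (4.2) reads
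$$\mu(k,q)\,\delta_pS_q-\mu(k,p)\,\delta_qS_p=\mu(k,p)\mu(k,q)[S_p,S_q].$$
The tensors $[S_p,S_q]$, $\omega_pS_q$ and $\omega_qS_p$ are linearly independent, because they have different parities under $v_1\leftrightarrow v_2$ and $v_3\leftrightarrow v_4$. The coefficients of the first two give
$$\mu(k,q)\mu^+(q,p)+\mu(k,p)\mu^+(p,q)=\mu(k,p)\mu(k,q),\tag{4.4}$$
$$\mu(k,q)\nu^+(q,p)=\mu(k,p)\mu^-(p,q).\tag{4.5}$$

*The case $\mu=0$.* Only $a_2=c_0$ and $b_1$ can be nonzero. With $\Theta$ defined as in (3.7), this means
$$A=\varepsilon(wu_{xx}+w_xu_x+zu)+\theta\Theta\tag{4.6}$$
for some constants $\varepsilon$ and $\theta$.

*The case $\mu\neq0$.* Suppose $\mu^-\ne0$. Then (4.5) shows that $\mu(k,q)/\mu(k,p)$ is independent of $k$. Dividing (4.4) by $\mu(k,p)$ shows that $\mu(k,q)$ is independent of $k$, which is a contradiction. So $\mu^-=0$, and then $\nu^+=0$ by (4.5). These two conditions say that
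$$a_0=c_2=0,\qquad a_2=c_0=-b_1=:\theta .$$
Letting $k\to\infty$ in (4.4) now gives $p^2s(p)\,r(q)=q^2s(q)\,r(p)$. Hence $r=0$, or $s=0$, or $r(p)$ and $p^2s(p)$ are nonzero and proportional. The last alternative forces $b_0=b_2=0$. With $\gamma=a_1$ and $\varepsilon=c_1$, the three alternatives are
$$A=\gamma wu_x+\varepsilon(zu_x+w_xu_{xx})+\theta\Theta,\tag{4.7}$$
$$A=\gamma(wu)_x+\varepsilon zu_x+\theta\Theta,\tag{4.8}$$
$$A=\gamma wu_x+\varepsilon zu_x+\theta\Theta.\tag{4.9}$$

For $m=1$ we have $\Theta=0$. In the cases (4.7), (4.8), (4.6) and (4.9), $3A$ is then the cubic part of (I), (II), (III) and (IV), respectively. This proves (b) for $m=1$.

### 4.4 The case $m\ge2$

It remains to show that $\theta=0$, and that $\varepsilon\gamma=0$ in (4.9). Take $v_4=v_1$ and $v_5$ in one symplectic plane, and $v_2$ and $v_3$ in a plane orthogonal to it, with $\langle v_5,v_1\rangle=\langle v_3,v_2\rangle=1$. By (4.3),
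$$\delta_p(v_3,v_4,v_5)=\bigl(\beta(q,p)v_1,\;0,\;\beta(k,-p)v_2\bigr),\qquad \delta_q(v_1,v_2,v_5)=\bigl(0,\;-\beta(-p,-q)v_1,\;\beta(k,q)v_3\bigr).$$
Condition (4.2) becomes
$$[\beta(k,q)+\beta(k,-q)]\beta(q,p)+[\beta(k,p)+\beta(k,-p)]\beta(-p,-q)=\beta(k,p)\beta(k,q)+\beta(k,-p)\beta(k,-q).$$

In all four cases,
$$\beta(k,p)=r(p)-2\theta p+\frac{\lambda(p)}{k-p},$$
where $\lambda=0$ for (4.6) and $\lambda=\gamma p-\varepsilon p^3$ otherwise. Letting $k\to\infty$, we obtain
$$r(p)r(q)+\frac{r(q)\lambda(p)-r(p)\lambda(q)}{q-p}-4\theta^2pq=2\theta\bigl[p\,r(q)-q\,r(p)\bigr].$$
The left-hand side is symmetric in $p$ and $q$ and the right-hand side is antisymmetric, so both vanish. If $r\neq0$, the right-hand side gives $\theta=0$, because $r$ is even. If $r=0$, the left-hand side gives $\theta=0$.

Finally, in (4.9) we have $r=-\varepsilon p^2$, and the left-hand side equals $-\varepsilon\gamma\,pq$. So $\varepsilon\gamma=0$, and (4.9) is a case of (4.7) or (4.8). This completes the proof of (b).

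### 4.5 The mixed system (1.3)

For (1.3) we have $3a_1=a+b$ and $3b_0=b$. Each of (4.6)–(4.9) satisfies $b_0=0$ or $b_0=a_1$. So for $ab\ne0$, every invariant symmetry lies in the span of $u_x$ and $u_t$.

Now let $G$ be any symmetry. System (1.3) is homogeneous when $D$ has weight 1 and $u$ has weight $\frac12$, so we may assume that $G$ is homogeneous.

If $G$ is a constant vector $v$, the terms of $[F,G]$ containing $u_{xx}$ are $b(u\vee v)u_{xx}$, so $v=0$. Otherwise, the lowest-degree part of $G$ commutes with $u_{xxx}$, and it must be linear because $\Delta_{\xi^3}\ne0$ for $d\ge2$. Thus $G=ZD^ju+\cdots$ with $Z\in\operatorname{End}V$, and $G$ is determined by this term.

For $j=0$, homogeneity gives $G=Zu$. The terms of $[F,G]$ containing $u_{xx}$ are $b(\langle Zu_{xx},u\rangle+\langle u_{xx},Zu\rangle)u$, so $Z\in\mathfrak{sp}(m)$.

For $j\ge1$, the cubic part of $[F,G]=0$ shows that the symbol of $[f,ZD^ju]$ is divisible by $\Pi$. It therefore vanishes at $(p,-p,k)$. By (4.3), at that point
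$$\hat f_3=b\,k^2(v_1\vee v_2)v_3+O(k).$$
The coefficient of $k^{j+2}$ gives $[Z,v_1\vee v_2]=0$ for all $v_1$ and $v_2$. These elements span $\mathfrak{sp}(m)$, so $Z$ is a scalar. Every $Sp(m)$-transform of $G$ then has the same linear part as $G$, so $G$ is invariant. This proves (c).

## 5 Concluding remarks

We have determined all systems (1.4) with an invariant higher symmetry. One such symmetry always implies infinitely many, and no nonlinear integrable system of even order exists in this class. Systems (1.1) and (1.2) generate the only hierarchies that are homogeneous with a positive weight of $u$, which explains why the reductions in [6] produced exactly these two. System (IV) shows that the two-component case is larger than the general one.

Substituting (3.4) and (3.5) into the Lax pairs of [6] gives zero-curvature representations for (I) and (II). Eliminating $u$ from (3.4) gives the spatial part of a Bäcklund transformation for (1.1),
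$$(U^+-U^-)_x=\bigl(\kappa+\tfrac12\langle U^+,U^-\rangle\bigr)(U^++U^-).$$
Up to scaling, this is the two-point semi-discrete Thirring-like model of [6], with its time variable read as $x$.

The classification does not cover systems with a nonconstant leading coefficient or with a singularity at $u=0$. Integrability has been understood throughout in the sense of symmetries, and we have not classified the conservation laws of (1.3). It would also be interesting to carry out the same analysis for the lattice systems of [6].
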